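\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\CS{\mathcal S}
\def\CB{\mathcal B}
\DeclareMathOperator\disc{disc}
\DeclareMathOperator\herdisc{herdisc}
\DeclareMathOperator\sgn{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem*{notations}{Notations}

\begin{document}
\title{Discrepancy in Generalized Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $k\ge2$, the discrepancy of sums of $k$ arithmetic progressions in the first $N$ positive integers is $\Omega(\sqrt N)$ by theorems of P\v{r}\'{\i}v\v{e}tiv\'y and of Hebbinghaus, and a random coloring shows that it is $O(\sqrt{N\log N})$. We close this gap for $k=2$, where the answer is $\Theta(\sqrt N)$. For every $k$ we prove the upper bound $\sqrt N(\log\log N)^{O_k(1)}$. Some unbounded factor is necessary: using the Host--Kra structure theorem, we show that the discrepancy divided by $\sqrt N$ tends to infinity when $k\ge5$. For the hereditary discrepancy, a factor $\log\log N$ is necessary as soon as $k\ge3$.
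\end{abstract}
\maketitle

\section{Introduction}
Let $\mathcal A$ be a family of subsets of a finite set $\Omega$. A coloring is a function $\chi:\Omega\to\{-1,1\}$, and we write $\chi(A)$ for its sum over $A$. The \emph{discrepancy} of $\mathcal A$ is
\[\disc(\mathcal A):=\min_\chi\max_{A\in\mathcal A}|\chi(A)|.\]
We refer to \cite{Mat} for background. For arithmetic progressions in $[N]:=\{1,\dots,N\}$, Roth \cite{Roth} proved the lower bound $\Omega(N^{1/4})$. Beck \cite{Beck} came within a polylogarithmic factor of it by partial coloring, and Matou\v{s}ek and Spencer \cite{MS} matched it.

Hebbinghaus \cite{Heb04} introduced the corresponding problem for generalized arithmetic progressions. As in \cite{Heb07}, let $\CS_k=\CS_k(N)$ be the family of all sets
\[(A_1+\dots+A_k)\cap[N],\]
where each $A_i\subseteq\Z$ is an arithmetic progression whose difference and length lie in $[N]$. An element of the sum may have many representations. Note that $\CS_k\subseteq\CS_{k+1}$ and $|\CS_k|\le N^{O_k(1)}$. Hebbinghaus \cite{Heb04} proved $\disc(\CS_k)=\Omega(N^{k/(2k+2)})$. This was raised to $\Omega(\sqrt N)$ by P\v{r}\'{\i}v\v{e}tiv\'y \cite{Pri} for $k\ge3$, and then by Hebbinghaus \cite{Heb07} for $k=2$. To our knowledge, the best upper bound has remained the one given by a random coloring. Thus for each $k\ge2$ the known estimates are
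\begin{equation}\label{eq:known}
c\sqrt N\le\disc(\CS_k)\le C_k\sqrt{N\log N}.
\end{equation}
Fox, Xu and Zhou \cite{FXZ} obtained the upper bound $O(\sqrt N)$ for arithmetic progressions modulo $N$, which form a subfamily of $\CS_2$.

Our first theorem settles the case of two summands.

\begin{theorem}\label{thm:two}
We have $\disc(\CS_2)=\Theta(\sqrt N)$.
\end{theorem}

The second determines $\disc(\CS_k)$ up to a power of $\log\log N$ for every $k$.

\begin{theorem}\label{thm:upper}
For every $k$ there is a constant $C_k$ such that, for all $N\ge16$,
\[\disc(\CS_k)\le C_k\sqrt N\,(\log\log N)^{C_k}.\]
\end{theorem}

One might now expect the order of magnitude to be $\sqrt N$ for all $k\ge2$. This is false.

\begin{theorem}\label{thm:lower}
For every $k\ge5$, we have $\disc(\CS_k)/\sqrt N\to\infty$ as $N\to\infty$.
\end{theorem}

Hence for $k\ge5$ the discrepancy lies strictly between the two bounds in \eqref{eq:known}. The proof of Theorem~\ref{thm:lower} uses ergodic theory and gives no rate, and it does not cover $k=3,4$. For the hereditary discrepancy we get a quantitative lower bound for all $k\ge3$; see Theorem~\ref{thm:her}.

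\begin{notations}
We write $X\ll Y$ for $|X|=O(Y)$, with subscripts for the parameters on which the constant depends. The letters $c$ and $C$ denote positive constants that may vary between occurrences. Let $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. The fractional part of $x$ is $\{x\}$, and its distance to $\Z$ is $\|x\|$. A function $u$ on a subset of $[N]$ is extended by zero to $\Z$, and
\[u(S)=\sum_{n\in S}u(n),\qquad D_k(u)=\max_{S\in\CS_k}|u(S)|,\qquad \widehat u(\theta)=\sum_nu(n)e(n\theta).\]
For a finite set $S\subseteq\Z$ we put $\widehat S(\theta)=\sum_{n\in S}e(n\theta)$.
\end{notations}

\subsection*{Organization}
Section~\ref{sec:two} contains the partial coloring argument and the upper bound in Theorem~\ref{thm:two}. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:remarks} discusses open problems and the hereditary discrepancy, whose lower bound is proved in the Appendix.

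\section{Sums of Two Progressions}\label{sec:two}
We use the partial coloring lemma in the following form. The original statement has coordinates arbitrarily close to $\pm1$, and this version follows from it by compactness.

\begin{lemma}[Lovett and Meka \cite{LM}]\label{lem:LM}
Let $v_1,\dots,v_M\in\R^m$ and $x_0\in[-1,1]^m$. Let $\lambda_1,\dots,\lambda_M\ge0$ satisfy $\sum_j\exp(-\lambda_j^2/16)\le m/16$. Then there is $x\in[-1,1]^m$ with at least $m/2$ coordinates equal to $\pm1$ such that $|\langle x-x_0,v_j\rangle|\le\lambda_j\|v_j\|_2$ for all $j$.
\end{lemma}

We apply it to an auxiliary family. Let $\CB$ consist of all arithmetic progressions $P\subseteq[N]$, together with all sets
\[\{n\in P:\{\alpha n+\beta\}>y\},\qquad\alpha,\beta\in\R,\quad 0\le y<1.\]
A \emph{$t$-cover} of a family is a collection of sets such that every member of the family differs from one of them in at most $t$ elements. What matters in the next lemma is that the first factor $N$ has exponent one.

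\begin{lemma}\label{lem:cover}
For $0<t\le N$, the family $\CB$ has a $t$-cover that is contained in $\CB$ and has size at most $N(CN/t)^C$.
\end{lemma}
\begin{proof}
Any cover can be moved inside $\CB$ at the cost of doubling $t$, so it is enough to find an $O(t)$-cover of the stated size.

A progression with at most $t$ elements is approximated by the empty set. Any other one has difference at most $2N/t$. It is determined up to $O(t)$ elements by its difference, its residue class, and its two endpoints to precision $t$. So the progressions have an $O(t)$-cover of size $(CN/t)^4$.

Next take $\alpha,\beta\in[0,1)$, and write $\alpha=\alpha_0+\gamma$ with $N\alpha_0\in\{0,\dots,N-1\}$ and $0\le\gamma<1/N$. For $n\in[N]$, we have $\{\alpha n+\beta\}>y$ if and only if
\[\{\alpha_0n\}+\gamma n+\beta\in(y,1)\cup(1+y,2)\cup(2+y,3).\]
For fixed $\alpha_0$, this is a fixed Boolean combination of six half-plane conditions on the point $(n,\{\alpha_0n\})$. By Haussler's packing lemma \cite{Hau}, the traces of half-planes on $N$ points have a $t$-cover of size $(CN/t)^3$. We approximate $P$ and the six half-planes separately, and take the union over the $N$ values of $\alpha_0$.
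\end{proof}

We now combine chaining, as in \cite[Chapter 5]{Mat}, with iterated partial coloring. As in \cite{Spe} and \cite{FXZ}, a round with $m$ uncolored elements costs $O(\sqrt{m\log(eN/m)})$. The extra vectors in the statement are needed in Section~\ref{sec:upper}.

\begin{lemma}\label{lem:coloring}
Let $N\ge16$ and $K\ge1$. Let $\mathcal V$ be a set of at most $N^K$ vectors $v\in\R^N$ with $\|v\|_2^2\le N/\log^3N$. For every $X\subseteq[N]$ there is $\chi:X\to\{-1,1\}$ such that
\[\max_{B\in\CB}|\chi(B)|\ll\sqrt N,\qquad\sup_\theta|\widehat\chi(\theta)|\ll\sqrt N,\qquad\max_{v\in\mathcal V}|\langle\chi,v\rangle|\ll_K\sqrt N.\]
\end{lemma}
\begin{proof}
We start from the zero vector in $[-1,1]^X$. In a given round, let $Y$ be the set of coordinates not yet equal to $\pm1$, and let $m=|Y|$. Let $\CB_j$ be the $m2^{-j}$-cover from Lemma~\ref{lem:cover}, for $0\le j\le J$, where $m2^{-J}<1$. Thus $\CB_J=\CB$. For $j\ge1$, assign to each $B\in\CB_j$ a closest set $B'\in\CB_{j-1}$, and call $1_B-1_{B'}$ a vector of level $j$. The vectors of level $0$ are the $1_B$ with $B\in\CB_0$. Then the indicator of every set in $\CB$ is a sum of one vector from each level.

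The restriction to $Y$ of a vector of level $j$ has squared norm at most $2m2^{-j}$. There are at most $m(C2^jN/m)^C$ such vectors. We give them the parameter $\lambda=C'\sqrt{j+\log(eN/m)}$, and we give the vectors in $\mathcal V$ the parameter $C'\sqrt{K\log N}$. If $C'$ is a large constant, Lemma~\ref{lem:LM} applies on $Y$. It fixes at least half of $Y$, and it changes the sum over any $B\in\CB$ by at most
\[\sum_{j\ge0}C'\sqrt{2m2^{-j}\bigl(j+\log(eN/m)\bigr)}\ll\sqrt{m\log(eN/m)}.\]
Since $m$ at least halves in each round, these changes add up to $O(\sqrt N)$. There are $O(\log N)$ rounds, and each changes the inner product with $v\in\mathcal V$ by $O_K(\sqrt N/\log N)$. This proves the first and third bounds. The second follows from the first and the identity
\[e(n\theta)=1+2\pi i\int_0^1e(y)\,1_{\{n\theta\}>y}\,dy.\qedhere\]
\end{proof}

\begin{corollary}[Upper bound in Theorem~\ref{thm:two}]\label{cor:two}
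Every $X\subseteq[N]$ has a coloring $\chi$ with $D_2(\chi)\ll\sqrt N$.
\end{corollary}
\begin{proof}
We may assume $N\ge16$ and take $\chi$ from Lemma~\ref{lem:coloring}. Since $\{x\}=\int_0^11_{\{x\}>y}\,dy$, every progression $P\subseteq[N]$ and every real affine function $\ell$ satisfy
\begin{equation}\label{eq:saw}
\sum_{n\in P}\chi(n)\{\ell(n)\}\ll\sqrt N.
\end{equation}
Let $S=\{a+x_1d_1+x_2d_2:0\le x_i\le L_i-1\}$, and write $g=\gcd(d_1,d_2)=b_1d_1+b_2d_2$. For $n\equiv a\pmod g$, the integer solutions of $a+x_1d_1+x_2d_2=n$ are
\[x_1=\frac{b_1(n-a)+md_2}g,\qquad x_2=\frac{b_2(n-a)-md_1}g\qquad(m\in\Z).\]
The constraints on $x_1,x_2$ give two lower and two upper bounds on $m$, all affine in $n$. So we can split the part of this residue class in $[N]$ into $O(1)$ progressions $P$ with the following two properties. There are affine functions $\ell,\ell'$ such that $n\in P$ lies in $S$ exactly when $\ell(n)\le m\le\ell'(n)$ for some integer $m$. Moreover, the values of $\ell'-\ell$ on $P$ lie in just one of $(-\infty,0)$, $[0,1)$ and $[1,\infty)$.

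In the first case $S\cap P$ is empty, and in the third it is $P$. In the second case we have, on $P$,
\[1_S=\lfloor\ell'\rfloor+\lfloor-\ell\rfloor+1=\{\ell'-\ell\}-\{\ell'\}-\{-\ell\}+1,\]
and \eqref{eq:saw} applies. In each case $\chi(S\cap P)\ll\sqrt N$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}
For general $k$ we make use of the bound on $\widehat\chi$ in Lemma~\ref{lem:coloring}. The \emph{Wiener norm} $\|\varphi\|_A$ of a function $\varphi$ on $[N]$ is the infimum of the total variations of complex measures $\nu$ on $\T$ such that $\varphi(n)=\int e(n\theta)\,d\nu(\theta)$ for all $n\in[N]$. It is submultiplicative, and $|\langle\chi,\varphi\rangle|\le\|\varphi\|_A\sup|\widehat\chi|$. For $S\subseteq[N]$ and $0<\delta<1$, define
\[w_\delta(S):=\inf\bigl\{\|\varphi\|_A:0\le\varphi\le1_S,\ \varphi\ne1_S\text{ at no more than }\delta N\text{ points}\bigr\}.\]
Throughout this section $L=\log(e/\delta)$.

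\begin{proposition}\label{prop:wiener}
Every $S\in\CS_k$ satisfies $w_\delta(S)\ll_kL^{O_k(1)}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper} assuming Proposition~\ref{prop:wiener}]
Take $\delta=\log^{-3}N$. For each $S\in\CS_k$ we can write $1_S=\varphi_S+v_S$, where $\|\varphi_S\|_A\ll_k(\log\log N)^{O_k(1)}$ and $\|v_S\|_2^2\le N/\log^3N$. Apply Lemma~\ref{lem:coloring} to the $N^{O_k(1)}$ vectors $v_S$. For any $X\subseteq[N]$, and in particular for $X=[N]$, we get a coloring of $X$ with
\[|\chi(S)|\le\|\varphi_S\|_A\sup|\widehat\chi|+|\langle\chi,v_S\rangle|\ll_k\sqrt N(\log\log N)^{O_k(1)}.\qedhere\]
\end{proof}

A set in $\CS_k$ is a projection of the integer points of a polytope. We prove Proposition~\ref{prop:wiener} for all such projections, beginning with the injective ones. Let $\pi$ denote the first coordinate map. A \emph{cell of complexity $t$} is a set $Z=P\cap\Z^d$ that $\pi$ maps injectively into $[N]$, where $d\le t$ and $P\subseteq\R^d$ is a bounded set defined by at most $t$ strict or weak affine inequalities.

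The first lemma says that an affine function has few orders of magnitude on most of a cell.

\begin{lemma}\label{lem:scales}
Let $Z\subseteq\Z^d$ be a cell and let $\ell$ be a real affine function. After we delete at most $\delta N$ suitable points from $Z$, the values of $|\ell|$ on the remaining points meet only $O_d(L^{d+1})$ of the intervals $[2^j,2^{j+1})$, $j\in\Z$.
\end{lemma}
\begin{proof}
We treat each of the $2^d$ classes $Z'$ of $Z$ modulo $2$ separately. Let $n_0=\lfloor\delta N/2^d\rfloor$. If $|Z'|\le n_0$, delete all of $Z'$. Otherwise order $Z'$ by increasing $|\ell|$ and delete the first $n_0$ points. Let $X$ consist of the first $n_0+1$ points, and let $\tau=\max_X|\ell|$. All remaining points have $|\ell|\ge\tau$.

Put $q=\lceil\log_2(2^d/\delta)\rceil$, and suppose that the remaining values meet more than $C_dq^{d+1}$ dyadic intervals, with $C_d$ large. Discard the $O(\log q)$ intervals that meet $[\tau,4q\tau]$, and keep every third one of the others. The pigeonhole principle gives points $y_1,\dots,y_{2q}\in Z'$, all congruent modulo $2q$, such that
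\[|\ell(y_1)|>4q\tau,\qquad|\ell(y_{i+1})|\ge3|\ell(y_i)|.\]
For $I\subseteq[2q]$ of size $q$, the average $y_I=q^{-1}\sum_{i\in I}y_i$ is an integer point congruent to $y_1$ modulo $2$. By convexity, $(x+y_I)/2\in Z$ for all $x\in X$. If $I\ne I'$, then
\[|\ell(y_I)-\ell(y_{I'})|\ge\frac{|\ell(y_1)|}{2q}>2\tau.\]
Hence different pairs $(x,I)$ give different points, and $|Z|\ge\binom{2q}q|X|>2^{q-d}\delta N\ge N$. This contradicts the injectivity of $\pi$.
\end{proof}

We next cut a cell into pieces according to the dyadic distances to its facets, as in \cite{CHKM}. With smooth cutoffs, each piece has bounded Wiener norm.

\begin{lemma}\label{lem:cell}
If $Z$ is a cell of complexity $t$, then $w_\delta(\pi(Z))\ll_tL^{O_t(1)}$.
\end{lemma}
\begin{proof}
We may assume that $Z\ne\emptyset$. After relaxing the weak inequalities slightly, we may also assume that $P=\{x:\ell_1(x),\dots,\ell_t(x)>0\}$. Fix a smooth $\psi\ge0$ supported in $(1/2,2)$ such that $\sum_{j\in\Z}\psi(2^{-j}y)=1$ for $y>0$. For $\mathbf j\in\Z^t$ define
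\[\Psi_{\mathbf j}(x)=\prod_{i=1}^t\psi\bigl(2^{-j_i}\ell_i(x)\bigr),\qquad\varphi_{\mathbf j}(n)=\sum_{x\in\Z^d,\ x_1=n}\Psi_{\mathbf j}(x).\]
Then $\sum_{\mathbf j}\varphi_{\mathbf j}=1_{\pi(Z)}$. Apply Lemma~\ref{lem:scales} to each $\ell_i$ with $\delta/t$ in place of $\delta$. It shows that a subsum with $O_t(L^{O_t(1)})$ terms agrees with $1_{\pi(Z)}$ outside at most $\delta N$ points. So it suffices to prove $\|\varphi_{\mathbf j}\|_A\ll_t1$.

We may fix $z\in\Z^d$ with $\Psi_{\mathbf j}(z)\ne0$. The linear map
\[\lambda(v)=\bigl(2^{-j_i}(\ell_i(z+v)-\ell_i(z))\bigr)_{i\le t}\]
is injective because $P$ is bounded. If $\|\lambda(v)\|_2\le1/2$, then $z+v\in P$. Since $\pi$ is injective on $Z$, every nonzero $v\in\Z^d$ with $v_1=0$ therefore has $\|\lambda(v)\|_2>1/2$. By a packing argument,
\begin{equation}\label{eq:gauss}
\sum_{v\in\Z^d,\ v_1=0}\exp\bigl(-\|\lambda(v)\|_2^2\bigr)\ll_t1.
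\end{equation}

Write $\Psi_{\mathbf j}(z+v)=g(\lambda(v))\exp(-\|\lambda(v)\|_2^2)$, where
\[g(y)=\exp(\|y\|_2^2)\prod_{i=1}^t\psi\bigl(y_i+2^{-j_i}\ell_i(z)\bigr).\]
The function $g$ is supported in $[-2,2]^t$, and its derivatives of each order are bounded in terms of $t$ and the order. Its Fourier transform thus has $L^1$ norm $O_t(1)$. By Fourier inversion, it remains to show that for each $\omega\in\R^t$ the function
\[p(n)=\sum_{v\in\Z^d,\ v_1=n}e(\omega\cdot\lambda(v))\exp\bigl(-\|\lambda(v)\|_2^2\bigr)\]
on $\Z$ satisfies $\int_\T|\widehat p|\ll_t1$. Poisson summation on $\Z^d$ expresses $\widehat p(\theta)$ as a sum of values of a Gaussian, so $\widehat p\ge0$. Hence $\int_\T|\widehat p|=p(0)$, which is $O_t(1)$ by \eqref{eq:gauss}.
\end{proof}

To pass to general projections we eliminate one variable at a time, following the method of Kannan \cite{Kan}. We use the flatness theorem (see \cite{KL}): if a convex body in $\R^r$ contains no integer point, then there is a nonzero $b\in\Z^r$ such that $b\cdot y$ varies by $O_r(1)$ on it. We also use the inequalities
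\begin{equation}\label{eq:union}
w_{s\delta}\Bigl(\bigsqcup_{i=1}^sS_i\Bigr)\le\sum_{i=1}^sw_\delta(S_i),\qquad w_{s\delta}\Bigl(\bigcup_{i=1}^sS_i\Bigr)\le1+\prod_{i=1}^s\bigl(1+w_\delta(S_i)\bigr),
\end{equation}
the first for disjoint sets. They come from the approximants $\sum_i\varphi_i$ and $1-\prod_i(1-\varphi_i)$. We will apply the second only to boundedly many sets.

\begin{lemma}\label{lem:projection}
Let $Z\subseteq\Z^d$ be a cell of complexity $t$, and let $b_1,\dots,b_t$ be real affine functions on $\R^d$. Let $a_1,\dots,a_t\in\R^r$ be such that $y=0$ is the only solution of $a_i\cdot y\le0$ for all $i$. Put
\[Q_x=\{y\in\R^r:a_i\cdot y\le b_i(x)\text{ for all }i\},\qquad S=\{x_1:x\in Z,\ Q_x\cap\Z^r\ne\emptyset\}.\]
Then $w_\delta(S)\ll_{r,t}L^{O_{r,t}(1)}$.
\end{lemma}
\begin{proof}
We induct on $r$, for all $t$ at once. Implied constants may depend on $r$ and $t$. If $r=0$, then $S$ is the image of a cell and Lemma~\ref{lem:cell} applies.

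Let $r\ge1$. The sets $Q_x$ are bounded and $Z$ is finite. So we may increase the $b_i$ slightly without changing any $Q_x\cap\Z^r$ with $x\in Z$, after which these integer points satisfy all the inequalities strictly. When $Q_x\ne\emptyset$, let
\[s_i(x)=\max_{y\in Q_x}\bigl(b_i(x)-a_i\cdot y\bigr).\]
If $x\in Z$ and $x_1\in S$, then all $s_i(x)$ are positive. By Fourier--Motzkin elimination, $\{x:Q_x\ne\emptyset\}$ is defined by $O(1)$ affine inequalities, and on this set each $s_i$ is a minimum of $O(1)$ affine functions. Apply Lemma~\ref{lem:scales} to all of these functions. We find $O(L^{O(1)})$ disjoint cells $Z'\subseteq Z$ of complexity $O(1)$ whose images cover all but $\delta N/2$ points of $S$, and on each of which
\[Q_x\ne\emptyset,\qquad W_i\le s_i(x)<2W_i\quad(1\le i\le t)\]
for some numbers $W_i>0$ depending on the cell. Dividing $\delta$ by $O(L^{O(1)})$ changes $L$ by a bounded factor. By the first inequality in \eqref{eq:union}, it therefore suffices to prove the claimed bound for each set $S\cap\pi(Z')$.

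Let $K=\{y:|a_i\cdot y|\le W_i\text{ for all }i\}$, a convex body. For $x\in Z'$, let $y_x$ be the average of $t$ points of $Q_x$ attaining $s_1(x),\dots,s_t(x)$. Then $b_i(x)-a_i\cdot y_x\ge W_i/t$ for each $i$, and so
\[y_x+K/t\subseteq Q_x,\qquad Q_x-Q_x\subseteq2K.\]
If every translate of $K/t$ contains an integer point, then $S\cap\pi(Z')=\pi(Z')$, and Lemma~\ref{lem:cell} applies.

Otherwise the flatness theorem gives a primitive integer direction in which $K$ has width $O(1)$. After a unimodular change of the variables $y$, the coordinate $y_1$ varies by $O(1)$ on $Q_x$ for every $x\in Z'$. Splitting $Z'$ into $O(1)$ cells, we may assume that $m(x)=\min_{y\in Q_x}y_1$ is affine on $Z'$. For each integer $j\ge0$, the set
\[Z'_j=\{(x,y_1)\in Z'\times\Z:m(x)+j\le y_1<m(x)+j+1\}\]
is a cell of complexity $O(1)$, because $x$ determines $y_1$. Let $S_j$ be the set obtained as in the statement from $Z'_j$ and the remaining variables $y_2,\dots,y_r$. Then $S\cap\pi(Z')$ is the union of $O(1)$ of the sets $S_j$. The induction hypothesis and the second inequality in \eqref{eq:union} complete the proof.
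\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wiener}]
Apply Lemma~\ref{lem:projection} with $Z=[N]$, $r=k$ and
\[Q_n=\Bigl\{y\in\R^k:0\le y_i\le L_i-1,\ \ a+\sum_id_iy_i=n\Bigr\},\]
where $d_i$ and $L_i$ are the differences and lengths of the summands, and $a$ is the sum of their first terms.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
The proof of Theorem~\ref{thm:lower} has two steps. We first show that if $D_5(\chi)\ll\sqrt N$, then $\widehat\chi/\sqrt N$ has bounded single and double Hilbert transforms along most arithmetic progressions of frequencies. We then pass to a limiting ergodic system, where such bounds turn out to be impossible.

A progression of diameter less than $N$ can be written with difference and length in $[N]$, so it is an admissible summand. We will repeatedly use the identity
\begin{equation}\label{eq:average}
\sum_{a\in\Z}e(a\theta)\,u(a+S)=\widehat u(\theta)\,\overline{\widehat S(\theta)}.
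\end{equation}
The next lemma is due to Hebbinghaus \cite{Heb07}, with other constants. We include a short proof.

\begin{lemma}\label{lem:E}
For every $\theta\in\R$ and every positive integer $N'$, there is a sum $E\subseteq(-N'/10,N'/10)$ of two arithmetic progressions with $|\widehat E(\theta)|\ge N'/1600$.
\end{lemma}
\begin{proof}
The lattice $\{(n/N',n\theta-l):n,l\in\Z\}$ has covolume $1/N'$, so it has a basis with $\|v_1\|_2\|v_2\|_2\le2/N'$. Consider the points $x_1v_1+x_2v_2$ with integers $0\le x_i<1/(20\|v_i\|_2)$. There are at least $N'/800$ of them. They have length less than $1/10$, so their values of $n$ are distinct and satisfy $\operatorname{Re}e(n\theta)\ge1/2$. Let $E$ be the set of these values.
\end{proof}

Taking $S=E$ and $N'=N$ in \eqref{eq:average}, we get
\begin{equation}\label{eq:flat}
\sup_\theta|\widehat u(\theta)|\ll D_2(u)
\end{equation}
for every $u:[N]\to\R$. With Parseval's identity, this recovers the lower bound in Theorem~\ref{thm:two}.

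With five summands we can control combinations of many Fourier coefficients. A \emph{comb} is a set $A\subseteq\T$ that is a union of pairwise disjoint arcs $I+j\gamma$, $0\le j<J$, where $I=(y,y+w)$ and $0<w\le1$.

\begin{lemma}\label{lem:comb}
There is an absolute constant $C$ with the following property. Fix a comb $A$ and an integer $R\ge1$, and let $a_h=\int_Ae(-hx)\,dx$. For all $(\theta,\alpha)\in\T^2$ outside a set whose measure tends to $0$ as $N\to\infty$, every $u:[N]\to\R$ satisfies
\[\Bigl|\sum_{|h|<R}\Bigl(1-\frac{|h|}R\Bigr)a_h\,\widehat u(\theta+h\alpha)\Bigr|\le CD_5(u).\]
\end{lemma}
\begin{proof}
Consider the lattice
\[\Lambda=\{(n/N,\ n\theta-l,\ n\alpha-l'):n,l,l'\in\Z\}\]
of covolume $1/N$. For fixed $\rho>0$ and large $N$, a union bound over $n$ shows that $N^{1/3}\Lambda$ has a nonzero vector of length at most $\rho$ with probability $O(\rho^3)$. Since $\rho$ is arbitrary, Mahler's criterion lets us assume that $N^{1/3}\Lambda$ lies in a fixed compact set of lattices. We may also assume that $\|h\alpha\|\ge N^{-1/2}$ for $0<h<R$.

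Let $\eta>0$ be small. Every lattice in $\R^3$ has a basis $v_0,v_1,v_2$ and a further vector $v_3$ such that, for $i=1,2,3$, the direction of $v_i$ is within $\eta$ of the $i$th coordinate vector. Indeed, choose a primitive $v_1$ and lattice vectors $v,v_3$ with directions within $\eta/2$ of the three coordinate vectors. Modulo $v_1$, the vector $v$ is a multiple of a primitive vector $p$. Choose $v'$ whose image forms a basis with $p$, and put $v_2=bv+v'$ for a large integer $b$. Then $v_2$ is primitive modulo $v_1$, so $v_1,v_2$ extend to a basis. Changing the sign of $v_0$ if necessary, we have $v_3\equiv mv_0$ modulo $\Z v_1+\Z v_2$ for some $m\ge1$.

These conditions are open. By compactness, we can choose such vectors in $\Lambda$ with $m=O(1)$ and all lengths $O(N^{-1/3})$, where the constants depend on $\eta$ and the compact set. We can also choose $v_4,v_*\in\Lambda$ within $O(N^{-1/3})$ of $(0,0,\gamma)$ and $(0,0,y+\sqrt\eta)$ respectively. Consider the points
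\begin{equation}\label{eq:points}
v_*+x_0v_0+\dots+x_4v_4,\qquad x_i\in\Z,\quad0\le x_i<L_i,
\end{equation}
where
\[L_0=m,\quad L_1=\Bigl\lfloor\frac1{2\|v_1\|_2}\Bigr\rfloor,\quad L_2=\Bigl\lfloor\frac1{2\|v_2\|_2}\Bigr\rfloor,\quad L_3=\Bigl\lfloor\frac{w-2\sqrt\eta}{\|v_3\|_2}\Bigr\rfloor,\quad L_4=J.\]
For small $\eta$ and large $N$, their first two coordinates are within $O(\eta)$ of $[0,1/2]$, and the third lies in $I+x_4\gamma$.

Suppose that two of these points have the same first coordinate. Then they differ by a vector $(0,l,l')$ with $l,l'\in\Z$. The range of the second coordinate forces $l=0$. The disjointness of the arcs forces equal values of $x_4$, and then $l'=0$. Reducing modulo $\Z v_1+\Z v_2$ shows that the values of $x_0+mx_3$ agree, and it follows that all the $x_i$ agree. Thus the integers $n$ belonging to the points \eqref{eq:points} are distinct. They form a sum $S\subseteq(-N/4,3N/4)$ of five arithmetic progressions.

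Write $o(1)$ for a quantity that tends to $0$ when $N\to\infty$ and then $\eta\to0$. Since $|\det(v_1,v_2,v_3)|=m/N$, we have $|S|=(Jw/4+o(1))N$. A point $(z_1,z_2,z_3)$ in \eqref{eq:points} contributes $e(z_2+hz_3)$ to $\widehat S(\theta+h\alpha)$. Comparing with a Riemann integral, we get
\[\frac{\widehat S(\theta+h\alpha)}N=\frac12\int_0^{1/2}e(z)\,dz\int_Ae(hx)\,dx+o(1)=\frac i{2\pi}\,\overline{a_h}+o(1)\qquad(|h|<R).\]
Let $K_R(x)=\sum_{|h|<R}(1-|h|/R)e(hx)\ge0$ be the Fej\'er kernel. By \eqref{eq:average},
\[\Bigl|\sum_{|h|<R}\Bigl(1-\frac{|h|}R\Bigr)\widehat u(\theta+h\alpha)\overline{\widehat S(\theta+h\alpha)}\Bigr|\le D_5(u)\sum_{|a|\le2N}K_R(a\alpha)=(4+o(1))ND_5(u).\]
We insert the formula for $\widehat S$ and bound its error terms by \eqref{eq:flat}. The lemma follows once $\eta$ is small in terms of $A$ and $R$.
\end{proof}

For an integer $H\ge2$, let $\kappa(h)=\kappa_H(h)=(1-|h|/H)/h$ for $0<|h|<H$, and let $\kappa(h)=0$ otherwise. The function $\sigma(x)=\sum_h\kappa(h)e(hx)$ is the convolution of $K_H$ with $2\pi i(1/2-\{x\})$. Since $K_H$ is even and has mass $O(1/(Hx))$ outside $(-x,x)$, we have, uniformly in $H$,
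\begin{equation}\label{eq:sigma}
\sigma(0)=0,\qquad\int_0^1|\sigma'|\ll1,\qquad\sigma(x)=2\pi i\Bigl(\frac12-x\Bigr)+O\Bigl(\frac1{Hx}\Bigr)\quad\Bigl(0<x\le\frac12\Bigr).
\end{equation}
Also $\sum_h|\kappa(h)|=2\log H+O(1)$. We can now state the second step. We write $T^hf=f\circ T^h$.

\begin{proposition}\label{prop:ergodic}
Let $(X,\mu,T)$ be an invertible ergodic system, and let $f\in L^\infty(\mu)$ be orthogonal to every eigenfunction of $T$. Suppose there is $B$ such that, for all integers $H\ge2$ and $M,m\ge1$,
\begin{align}
\Bigl\|\sum_h\kappa_H(h)\,T^{hm}f\Bigr\|_\infty&\le B,\label{eq:single}\\
\Bigl\|\sum_{h_1,h_2}\kappa_H(h_1)\kappa_H(h_2)\,T^{(h_1+Mh_2)m}f\Bigr\|_\infty&\le B.\label{eq:double}
\end{align}
Then $f=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower} assuming Proposition~\ref{prop:ergodic}]
It suffices to treat $k=5$. Suppose that for some constant $D$ and infinitely many $N$ there is a coloring $\chi$ of $[N]$ with $D_5(\chi)\le D\sqrt N$. By \eqref{eq:flat}, the functions $F=\widehat\chi/\sqrt N$ take values in a fixed closed disc $\Delta$. Let $\mu_N$ be the law of $(F(\theta+h\alpha))_{h\in\Z}$, where $(\theta,\alpha)$ is uniform in $\T^2$. This is a measure on $X=\Delta^\Z$ invariant under the shift $T$. Let $\mu$ be a weak limit point of the $\mu_N$, and let $f$ be the zeroth coordinate. By Parseval's identity, $\int|f|^2d\mu=1$.

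We first check \eqref{eq:single} and \eqref{eq:double}. The pair $(\theta,m\alpha)$ is also uniform, and the inequality in Lemma~\ref{lem:comb} defines a closed subset of $X$. Hence
\begin{equation}\label{eq:limit}
\Bigl\|\sum_{|h|<R}\Bigl(1-\frac{|h|}R\Bigr)\Bigl(\int_\T\varphi(x)e(-hx)\,dx\Bigr)T^{hm}f\Bigr\|_{L^\infty(\mu)}\ll D
\end{equation}
whenever $\varphi$ is the indicator of a comb. We have $\sigma(x)=\int_0^1\sigma'(y)1_{\{x\}>y}\,dy$, and each set $\{x:\{x\}>y,\ \{Mx\}>y'\}$ is a disjoint union of at most two combs. By \eqref{eq:sigma}, the bound \eqref{eq:limit} extends to $\varphi(x)=\sigma(x)$ and $\varphi(x)=\sigma(x)\sigma(Mx)$. Both are trigonometric polynomials. Letting $R\to\infty$ gives \eqref{eq:single} and \eqref{eq:double} with $B=O(D)$.

Next fix $h\ge1$ and let $g=f\cdot\overline{T^hf}$. For $s\ge1$, the integral $\int g\,\overline{T^sg}\,d\mu_N$ is at most $N^{-2}$ times the number of solutions $n_1,\dots,n_4\in[N]$ of
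\[n_1+n_4=n_2+n_3,\qquad h(n_4-n_2)=s(n_3-n_4),\]
in absolute value. A solution is determined by $n_2$ and $n_4$, and their difference is a multiple of $s/\gcd(h,s)$. So there are at most $N(2Nh/s+1)$ solutions, and $|\int g\,\overline{T^sg}\,d\mu|\le2h/s$. By the mean ergodic theorem, $g$ has integral zero on almost every ergodic component of $\mu$.

We can therefore choose an ergodic component on which $f\ne0$, the bounds \eqref{eq:single} and \eqref{eq:double} hold, and the functions $T^hf$ are pairwise orthogonal. By Bessel's inequality, $f$ is orthogonal to every eigenfunction of this component. This contradicts Proposition~\ref{prop:ergodic}.
\end{proof}

For the proof of Proposition~\ref{prop:ergodic} we need three known results on the limits
\[\mathcal M(f_{-\ell},\dots,f_\ell)=\lim_{R\to\infty}\frac1R\sum_{m=1}^R\int\prod_{|i|\le\ell}T^{im}f_i\,d\mu,\]
where the $f_i$ are bounded and measurable. The first is Furstenberg's multiple recurrence theorem \cite{Fur}, which gives $\mathcal M(1_U,\dots,1_U)>0$ whenever $\mu(U)>0$. The other two are as follows.

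\begin{lemma}[Host and Kra \cite{HK}]\label{lem:HK}
In an ergodic system the limits $\mathcal M$ exist. There are factors $\mathcal Z_s$, $s\ge1$, each an inverse limit of $s$-step nilsystems, such that $\mathcal M(f_{-\ell},\dots,f_\ell)=0$ whenever $\E(f_i\mid\mathcal Z_{2\ell-1})=0$ for some $i$.
\end{lemma}

Recall that a nilsystem is a translation on $G/\Gamma$, where $G$ is a nilpotent Lie group and $\Gamma$ is discrete and cocompact. Let $G=G_1\supseteq G_2\supseteq\cdots$ be the lower central series. For an ergodic nilsystem we may, and do, assume that $G$ is generated by its identity component and the translating element. The groups $G_s$ with $s\ge2$ are then connected; see \cite[Section 4]{BHK}.

\begin{lemma}[Ziegler \cite{Zie}; Section 5 of \cite{BHK} for disconnected $G$]\label{lem:Zie}
Let $X=G/\Gamma$ be an ergodic nilsystem, and let $\nu$ be the Haar measure of the Hall--Petresco nilmanifold in $X^{2\ell+1}$. Then $\mathcal M(f_{-\ell},\dots,f_\ell)=\int\prod_if_i(x_i)\,d\nu$ for all bounded measurable $f_i$. The measure $\nu$ is invariant under the Hall--Petresco group, and in particular under $(x_i)_i\mapsto(z^{i^2}x_i)_i$ for every $z\in G_2$.
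\end{lemma}

If $f$ is orthogonal to all the factors $\mathcal Z_s$, a Riesz product will contradict \eqref{eq:single}. Otherwise we use Lemma~\ref{lem:Zie} to insert a phase $e(\lambda h_1h_2)$ into \eqref{eq:double}. This phase has a large double Hilbert transform, which is the mechanism of Fefferman's divergent double Fourier series \cite{Fef}.

\begin{proof}[Proof of Proposition~\ref{prop:ergodic}]
Suppose that $f\ne0$. The real and imaginary parts of $f$ satisfy the hypotheses, so after rescaling we may assume that $f$ is real and $|f|\le1$.

\emph{Case 1: $\E(f\mid\mathcal Z_s)=0$ for all $s$.} Let
\[W_m=\prod_{0<|h|<H}\bigl(1+\sgn(h)T^{hm}f\bigr)\ge0.\]
Expand the product and average over $m$. By Lemma~\ref{lem:HK}, a term contributes nothing in the limit if some shift $T^{hm}f$ occurs in it exactly once. Hence the averages of $\int W_m\,d\mu$ tend to $1$, and those of $\int W_m\,T^{hm}f\,d\mu$ tend to $\sgn(h)\int f^2d\mu$ for $0<|h|<H$. Integrating the sum in \eqref{eq:single} against $W_m$ now gives $\sum_h|\kappa(h)|\int f^2d\mu\le B$. This fails for large $H$.

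\emph{Case 2: $\E(f\mid\mathcal Z_s)\ne0$ for some $s$.} Then $f$ has a nonzero conditional expectation on some nilsystem factor $G/\Gamma$. Let $s\ge1$ now be least such that its conditional expectation $f'$ on $G/(G_{s+1}\Gamma)$ is nonzero. The factor $G/(G_2\Gamma)$ is a rotation, so its $L^2$ space is spanned by eigenfunctions. Thus $s\ge2$. Conditional expectation on a factor commutes with $T$ and does not increase the $L^\infty$ norm, so $f'$ satisfies \eqref{eq:double}.

Replace $G$ by $G/G_{s+1}$. Then $G_s$ is central and acts through the torus $G_s/(G_s\cap\Gamma)$. By the choice of $s$, the average of $f'$ under this torus is zero. So there is a nontrivial character $\xi$ of the torus such that
\[g(x)=\int f'(zx)\overline{\xi(z)}\,dz\]
is nonzero. We have $g(zx)=\xi(z)g(x)$. Since central translations commute with $T$, the function $g$ satisfies \eqref{eq:double}. Fix $a\ne0$ in the essential range of $g$.

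Given $H$ and $M$, take $\ell=H(M+1)$ in Lemma~\ref{lem:Zie}. The set of tuples $(x_i)$ such that
\[\Bigl|\sum_{h_1,h_2}\kappa(h_1)\kappa(h_2)\,g(x_{h_1+Mh_2})\Bigr|>B\]
is a countable union of products of measurable sets. By \eqref{eq:double} and Lemma~\ref{lem:Zie}, it is $\nu$-null. A nontrivial character of a torus is surjective, so for any real $\lambda$ there is $z\in G_s\subseteq G_2$ with $\xi(z)=e(\lambda)$. By the invariance of $\nu$, we have $\nu$-almost everywhere
\[\Bigl|\sum_{h_1,h_2}\kappa(h_1)\kappa(h_2)\,e\bigl(\lambda(h_1+Mh_2)^2\bigr)\,g(x_{h_1+Mh_2})\Bigr|\le B.\]
For every $\varepsilon>0$, multiple recurrence shows that with positive $\nu$-measure all the values $g(x_i)$ are within $\varepsilon$ of $a$. Therefore
\[\Bigl|\sum_{h_1,h_2}\kappa(h_1)\kappa(h_2)\,e\bigl(\lambda(h_1+Mh_2)^2\bigr)\Bigr|\le\frac B{|a|}.\]
Choose $M=8Hj$ and $\lambda=j/M^2$ for a positive integer $j$. Then
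\[\lambda(h_1+Mh_2)^2\equiv\frac{h_1h_2}{4H}+\frac{h_1^2}{64H^2j}\pmod1.\]
Letting $j\to\infty$, and using that $\kappa$ and $\sigma$ are odd, we obtain
\[\Bigl|2\sum_{h=1}^{H-1}\kappa(h)\,\sigma\Bigl(\frac h{4H}\Bigr)\Bigr|\le\frac B{|a|}.\]
By \eqref{eq:sigma}, $\operatorname{Im}\sigma(h/4H)\ge\pi/2-O(1/h)$ for $0<h<H$. So the left side is at least $\pi\log H-O(1)$, which is a contradiction for large $H$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}
Theorems~\ref{thm:two} and \ref{thm:lower} leave two values of $k$ undecided, and our lower bound is not quantitative.

\begin{problem}
Is $\disc(\CS_k)/\sqrt N$ unbounded for $k=3$ and $k=4$? Is it at least a positive power of $\log\log N$ for large $k$?
\end{problem}

Both questions have positive answers for the \emph{hereditary discrepancy}
\[\herdisc(\CS_k):=\max_{X\subseteq[N]}\disc\bigl(\{S\cap X:S\in\CS_k\}\bigr).\]

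\begin{theorem}\label{thm:her}
We have $\herdisc(\CS_2)=\Theta(\sqrt N)$. For every $k\ge3$ and $N\ge16$,
\[c\sqrt N\log\log N\le\herdisc(\CS_k)\le C_k\sqrt N(\log\log N)^{C_k}.\]
\end{theorem}

The upper bounds were proved in Sections~\ref{sec:two} and \ref{sec:upper}, where $X$ was arbitrary. The lower bound for $k\ge3$ is proved in the Appendix. The exponent $C_k$ produced by Lemma~\ref{lem:projection} grows quickly with $k$, and we have not tried to optimize it.

\begin{problem}
For $k\ge3$, determine $\herdisc(\CS_k)$ up to a constant factor.
\end{problem}

\appendix
\section{Lower bound for hereditary discrepancy}
Three summands suffice to control the single Hilbert transform along progressions of frequencies whose difference has a small denominator.

\begin{lemma}\label{lem:rational}
Let $q$ be a prime with $q^5\le N$. Suppose that $\|bq\theta\|>q^{-3}$ for all $1\le b<q$. Then for all $a\in\Z$, $H\ge2$ and $u:[N]\to\R$,
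\[\sum_h\kappa_H(h)\,\widehat u(\theta+ha/q)\ll D_3(u).\]
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:her} assuming Lemma~\ref{lem:rational}]
We may assume that $k=3$ and that $N$ is large. Let $D=\herdisc(\CS_3)$. By the rounding theorem of Lov\'asz, Spencer and Vesztergombi \cite{LSV}, every $y\in[-1,1]^N$ has some $x\in\{-1,1\}^N$ with $D_3(y-x)\le2D$. Hence $2^N$ translates of
\[K=\{u\in[-2,2]^N:D_3(u)\le2D\}\]
cover $[-1,1]^N$, and $K$ has volume at least $1$. By Urysohn's inequality, $\E\sup_{u\in K}\langle g,u\rangle\ge cN$ for a standard Gaussian vector $g$.

Choose primes $q\in[N^{1/5}/2,N^{1/5}]$ and $p\in[N/q,2N/q]$. For $\xi\in\Z_{pq}$ let
\[V_u(\xi)=(pq)^{-1/2}\bigl(\operatorname{Re}\widehat u(\xi/pq)+\operatorname{Im}\widehat u(\xi/pq)\bigr).\]
The map $u\mapsto V_u$ is a Euclidean isometry into $\R^{pq}$. So $\E_\xi V_u(\xi)^2\le4$ for $u\in K$, and $\E\sup_{u\in K}\E_\xi\,g_\xi V_u(\xi)\ge c$ for independent standard Gaussians $g_\xi$. Truncating the $g_\xi$ at a large constant loses at most $c/2$, by the Cauchy--Schwarz inequality. The contraction principle then lets us replace them by independent uniform signs $\varepsilon_\xi$, with a smaller $c$.

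Let $\Omega$ be the set of $\xi$ for which $\theta=\xi/pq$ satisfies the hypothesis of Lemma~\ref{lem:rational}. It is a union of cosets of $p\Z_{pq}$, and its complement has density at most $q(2q^{-3}+1/p)=o(1)$. Another application of Cauchy--Schwarz gives
\begin{equation}\label{eq:width}
\E_\varepsilon\sup_{u\in K}\E_{\xi\in\Omega}\,\varepsilon_\xi V_u(\xi)\ge c.
\end{equation}

Let $H=\lfloor(\log q)/10\rfloor$. Below, $h$ and $h'$ range over the integers with $0<|h|,|h'|<H$, and $\alpha$ ranges over the nonzero elements of $p\Z_{pq}$. Define
\[W(\xi,\alpha)=\prod_h\bigl(1+\sgn(h)\varepsilon_{\xi+h\alpha}\bigr),\qquad R_h(\xi)=\E_\alpha\prod_{h'\ne h}\bigl(1+\sgn(h')\varepsilon_{\xi+(h'-h)\alpha}\bigr).\]
We have $W\ge0$ and $\E_\varepsilon W=1$. Each of the $q-1$ products in $R_h(\xi)$ has mean $1$, is at most $4^H$, and shares signs with at most $4H^2$ of them. Hence
\[\E_\varepsilon(R_h(\xi)-1)^2\le\frac{4H^216^H}{q-1}\ll q^{-1/2}.\]
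A change of variables gives
\[\E_{\xi\in\Omega}\E_\alpha\,W(\xi,\alpha)V_u(\xi+h\alpha)=\E_{\xi\in\Omega}\,V_u(\xi)\bigl(1+\sgn(h)\varepsilon_\xi\bigr)R_h(\xi).\]
Multiply by $\kappa(h)$ and sum over $h$. We bound the left side by Lemma~\ref{lem:rational}, and on the right we use $\sum_h\kappa(h)=0$. For every $u\in K$, this yields
\[\sum_h|\kappa(h)|\cdot\E_{\xi\in\Omega}\,\varepsilon_\xi V_u(\xi)\ll\frac D{\sqrt N}\,\E_{\xi\in\Omega}\E_\alpha W(\xi,\alpha)+\sum_h\bigl(\E_{\xi\in\Omega}(R_h(\xi)-1)^2\bigr)^{1/2}.\]
Take the supremum over $u$ and the expectation over $\varepsilon$. By \eqref{eq:width}, we get $\log H\ll D/\sqrt N+Hq^{-1/4}$. Therefore $D\ge c\sqrt N\log\log N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rational}]
If $q\mid a$, the sum is zero. Otherwise, take the least positive $b$ with $\|bq\theta\|\le q^{-3}$. By Dirichlet's theorem and the hypothesis, $q\le b\le q^3$. By minimality, the integer nearest to $bq\theta$ is coprime to $b$. So every multiple of $1/b$ in $\T$ is within $q^{-3}$ of some $mq\theta$ with $0\le m<b$. Adding a suitable $mq$ to the inverse of $a$ modulo $q$, we find an integer $d$ with
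\[1\le d\le q^4,\qquad ad\equiv1\pmod q,\qquad\|d\theta\|\le1/q.\]

Let $E$ be given by Lemma~\ref{lem:E} for the frequency $q\theta$ and $N'=\lfloor N/q\rfloor$. For $1\le J\le q$, the set $S=\{0,d,\dots,(J-1)d\}+qE$ is a sum of three progressions of diameter less than $N$. Put $U_j=\sum_{n\equiv jd\ (\mathrm{mod}\ q)}u(n)e(n\theta)$. Then
\[\sum_{s\in q\Z}e(s\theta)\,u(s+S)=\overline{\widehat E(q\theta)}\sum_{0\le j<J}e(-jd\theta)U_j.\]
The left side has $O(N/q)$ nonzero terms, so $\sum_{0\le j<J}e(-jd\theta)U_j\ll D_3(u)$ for all $J\le q$. By \eqref{eq:sigma} and the choice of $d$, the sequence $e(jd\theta)\sigma(j/q)$, $0\le j<q$, has supremum and total variation $O(1)$. Summation by parts gives
\[\sum_h\kappa(h)\,\widehat u(\theta+ha/q)=\sum_nu(n)e(n\theta)\sigma(an/q)=\sum_{0\le j<q}\sigma(j/q)U_j\ll D_3(u).\qedhere\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Beck} J. Beck, Roth's estimate of the discrepancy of integer sequences is nearly sharp, \emph{Combinatorica} 1 (1981), 319--325.
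\bibitem{BHK} V. Bergelson, B. Host and B. Kra, Multiple recurrence and nilsequences, with an appendix by I. Ruzsa, \emph{Invent. Math.} 160 (2005), 261--303.
\bibitem{CHKM} W. Cook, M. Hartmann, R. Kannan and C. McDiarmid, On integer points in polyhedra, \emph{Combinatorica} 12 (1992), 27--37.
\bibitem{Fef} C. Fefferman, On the divergence of multiple Fourier series, \emph{Bull. Amer. Math. Soc.} 77 (1971), 191--195.
\bibitem{FXZ} J. Fox, M. W. Xu and Y. Zhou, Discrepancy in modular arithmetic progressions, \emph{Compos. Math.} 158 (2022), 2082--2108.
\bibitem{Fur} H. Furstenberg, Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions, \emph{J. Analyse Math.} 31 (1977), 204--256.
\bibitem{Hau} D. Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension, \emph{J. Combin. Theory Ser. A} 69 (1995), 217--232.
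\bibitem{Heb04} N. Hebbinghaus, Discrepancy of sums of arithmetic progressions, \emph{Electron. Notes Discrete Math.} 17 (2004), 185--189.
\bibitem{Heb07} N. Hebbinghaus, Discrepancy of sums of two arithmetic progressions, arXiv:math/0703108.
\bibitem{HK} B. Host and B. Kra, Nonconventional ergodic averages and nilmanifolds, \emph{Ann. of Math.} 161 (2005), 397--488.
\bibitem{Kan} R. Kannan, Lattice translates of a polytope and the Frobenius problem, \emph{Combinatorica} 12 (1992), 161--177.
\bibitem{KL} R. Kannan and L. Lov\'asz, Covering minima and lattice-point-free convex bodies, \emph{Ann. of Math.} 128 (1988), 577--602.
\bibitem{LSV} L. Lov\'asz, J. Spencer and K. Vesztergombi, Discrepancy of set-systems and matrices, \emph{European J. Combin.} 7 (1986), 151--160.
\bibitem{LM} S. Lovett and R. Meka, Constructive discrepancy minimization by walking on the edges, \emph{SIAM J. Comput.} 44 (2015), 1573--1582.
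\bibitem{Mat} J. Matou\v{s}ek, \emph{Geometric Discrepancy}, Springer, Berlin, 1999.
\bibitem{MS} J. Matou\v{s}ek and J. Spencer, Discrepancy in arithmetic progressions, \emph{J. Amer. Math. Soc.} 9 (1996), 195--204.
\bibitem{Pri} A. P\v{r}\'{\i}v\v{e}tiv\'y, Discrepancy of sums of three arithmetic progressions, \emph{Electron. J. Combin.} 13 (2006), R5.
\bibitem{Roth} K. F. Roth, Remark concerning integer sequences, \emph{Acta Arith.} 9 (1964), 257--260.
\bibitem{Spe} J. Spencer, Six standard deviations suffice, \emph{Trans. Amer. Math. Soc.} 289 (1985), 679--706.
\bibitem{Zie} T. Ziegler, A non-conventional ergodic theorem for a nilsystem, \emph{Ergodic Theory Dynam. Systems} 25 (2005), 1357--1370.
\end{thebibliography}
\end{document}
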